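\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Resonance for logarithmic de Rham complexes of multiarrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complex of logarithmic forms of a hyperplane arrangement with multiplicities, twisted by a system of complex weights.

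I. (Concentration in top degree) For a tame multiarrangement, for instance a free one, we prove that the cohomology lies in top degree for all integral translates of the weights if and only if a combinatorial non-resonance condition holds.

II. (A logarithmic comparison theorem) For an arbitrary multiarrangement and an explicit range of weights, we decompose the cohomology as a sum indexed by flats.

III. (Two counterexamples) Without tameness, concentration can fail for every system of weights. For a single resonant system of weights, it is not a combinatorial property.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Logarithmic forms along a hyperplane arrangement with multiplicities were introduced by G.~Ziegler \cite{Zie89}. They form a complex, whose differential can be twisted by a closed logarithmic one-form. When all multiplicities are equal to one, the logarithmic comparison theorem \cite{CNM96,WY97,Bat24} identifies its cohomology, for suitable weights, with that of a local system on the complement. With higher multiplicities this identification fails, already on a line. The additional cohomology is of interest: V.~Dotsenko \cite{Dot26} deduced the rational hit conjecture from the fact that, for a particular family of free multiarrangements, the twisted complex has cohomology in top degree only.

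This raises the question of which multiarrangements and which weights have this concentration property. Theorem \ref{th:main} in Part \ref{part:conc} answers it for all tame multiarrangements, the weights being considered modulo integers. Theorem \ref{th:comparison} in Part \ref{part:comp} describes what replaces the comparison theorem. We give no criterion for an individual resonant system of weights of moderate size. Part \ref{part:ex} shows that no combinatorial one exists, and that tameness cannot be omitted.

\subsubsection*{Notation}
Let $V$ be a complex affine space of dimension $n$, with ring of functions $S$. A \emph{multiarrangement} $(\A,m)$ is a finite set of hyperplanes $H=\{\alpha_H=0\}$ with integers $m_H\geq1$. We set $|m|=\sum m_H$, $Q=\prod\alpha_H^{m_H}$ and
\[
L^p=\Omega^p(\A,m)=\{\eta\in Q^{-1}\Omega^p(V)\mid d\alpha_H\wedge\eta\text{ has no pole along }H,\ \forall H\in\A\}.
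\]
At the generic point of $H$, these are the forms $\alpha_H^{-m_H}d\alpha_H\wedge\eta_1+\eta_2$ with $\eta_1,\eta_2$ regular. The modules $L^p$ are reflexive, being defined by conditions in codimension one. For \emph{weights} $\lambda\in\C^\A$, they form a complex $L$ with differential
\[
\nabla=\nabla_\lambda=d+\sum_H\lambda_H\frac{d\alpha_H}{\alpha_H}\wedge{}.
\]
We also regard $L$ as a complex of Zariski sheaves on $V$. The dual of $L^1$ is the module $D(\A,m)$ of polynomial vector fields $\theta$ such that $\alpha_H^{m_H}$ divides $\theta(\alpha_H)$ for all $H$ \cite{Zie89}.

A \emph{flat} is a non-empty intersection of hyperplanes of $\A$, and $V$ counts as a flat. The hyperplanes containing a flat $X$ form a central essential multiarrangement $(\A_X,m_X)$ in the vector space $V/X$. The other ones cut out an arrangement $\A^X$ in $X$, with complement $X^\circ$. For any subspace $X$ we set
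\[
\lambda^X=\sum_{H\not\supset X}\lambda_H .
\]

If $\A$ is central, homotheties define a grading on $L$, for which $x_i$ and $dx_i$ both count for one. We call it \emph{homogeneity}, and keep the word \emph{degree} for complexes and polynomials. It is preserved by $\nabla$. We say that $k$ \emph{occurs} in a graded space $M$ if $M_k\neq0$.

\part{Concentration in top degree}\label{part:conc}

\section{Introduction to Part \ref{part:conc}}

In this section $\A$ is central and essential. Recall that such an arrangement is uniquely a product of irreducible ones, and that any product decomposition is obtained by grouping these factors. The multiarrangement is \emph{tame} if $L^p$ has projective dimension at most $p$ for every $p$. Free multiarrangements are tame. So are all those with $n\leq3$, by reflexivity.

\begin{definition}[Resonance]\label{def:res}
A flat $X$ is
\begin{itemize}
\item \emph{thick} if each irreducible factor of $\A_X$ contains a hyperplane of multiplicity at least two;
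\item \emph{integral} if, for each irreducible factor $\B$ of $\A^X$, the sum of the $\lambda_H$ with $H\cap X\in\B$ is an integer;
\item \emph{resonant} if it is thick, integral and different from $0$.
\end{itemize}
We say that $\lambda$ is \emph{non-resonant} if no flat is resonant.
\end{definition}

The flat $V$ is always thick, and the flat $0$ is always integral. Non-resonance depends only on $\lambda$ modulo $\Z^\A$, and it holds as soon as $\lambda^X\notin\Z$ for every flat $X\neq0$. We denote by
\[
E(q)=\sum_p(-1)^p\Hilb(L^p,q)
\]
the graded Euler characteristic of $L$, which does not depend on $\lambda$.

\begin{theorem}\label{th:main}
Let $(\A,m)$ be central, essential and tame, and let $\lambda\in\C^\A$. The following properties are equivalent:
\begin{enumerate}
\item[(a)] $\lambda$ is non-resonant;
\item[(b)] for every $\mu\in\lambda+\Z^\A$ and every $i\neq n$, we have $H^i(L,\nabla_\mu)=0$.
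\end{enumerate}
When they hold, $H^n(L,\nabla_\mu)$ is finite-dimensional, with Hilbert series $(-1)^nE(q)$.
\end{theorem}

In the free case, the last assertion is a statement about first order differential operators on polynomials.

\begin{corollary}\label{cor:free}
Assume that $D(\A,m)$ has a basis $\theta_1,\dots,\theta_n$, where the coefficients of $\theta_i$ are homogeneous of degree $d_i$. Set
\[
R_i=\theta_i+\operatorname{div}\theta_i+\sum_H(\lambda_H-m_H)\frac{\theta_i(\alpha_H)}{\alpha_H}:S\longrightarrow S .
\]
If $\lambda$ is non-resonant, then $S/\sum_iR_i(S)$ has Hilbert series $\prod_i(1-q^{d_i-1})/(1-q)$.
\end{corollary}

\begin{proof}
Let $dx$ be a constant volume form. Then $L^n=S\,dx/Q$, and $L^{n-1}$ is free on the contractions $i_{\theta_i}dx/Q$. Since $\nabla(f\,i_{\theta_i}dx/Q)=R_i(f)\,dx/Q$, the quotient is $H^n(L)$, with homogeneity raised by $|m|-n=\sum(d_i-1)$. Lastly, $L^p=\bigwedge^pL^1$ gives $E(q)=\prod_i(1-q^{1-d_i})/(1-q)$.
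\end{proof}

\begin{example}\mbox{}
\begin{enumerate}
\item Let $Q=\prod_ix_i^2\prod_{i<j}(x_i-x_j)$, with weights $\lambda_i,\lambda_{ij}$. The fields $\sum_ix_i^{k+1}\partial_i$, $1\leq k\leq n$, form a basis of $D(\A,m)$. The thick flats are the coordinate subspaces. Non-resonance means that
\[
\sum_{i\in J}\lambda_i+\sum_{\{i,j\}\cap J\neq\emptyset}\lambda_{ij}\notin\Z\qquad\text{for every non-empty }J\subset\{1,\dots,n\}.
\]
The cohomology then has dimension $n!$.

\item Let $\A$ be any irreducible Coxeter arrangement, with exponents $e_i$ and Coxeter number $h$, and let $k\geq1$. By \cite{Ter02}, the constant multiplicity $2k$ is free with $d_i=kh$, and the constant multiplicity $2k+1$ is free with $d_i=kh+e_i$. For non-resonant weights, for instance a constant irrational one, the cohomology lies in degree $n$. Its dimension is $(kh-1)^n$ in the first case and $\prod_i(kh+e_i-1)$ in the second.
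\end{enumerate}
\end{example}

\begin{remark}[Earlier work]
In \cite{Dot26}, Dotsenko identifies $E(q)$ with a specialization of the Solomon-Terao polynomial and constructs a twisted deletion-restriction sequence. With it he proves concentration, by induction, for the family of free multiarrangements needed for the hit problem. This proof is recast in terms of Q-manifolds in \cite{Vai26}. Theorem \ref{th:main} requires neither freeness nor a chain of deletions. On the other hand, it does not replace those results at resonant weights.

Our method is to compare $L$ with its restriction to $V\smallsetminus0$ by a depth estimate. In the reduced untwisted case this goes back to \cite{CNM96} and \cite{WY97}. The new feature is that the flats contribute to the cohomology of $V\smallsetminus0$, and the work consists in determining which of them do.
\end{remark}

We will in fact prove a statement that does not involve tameness. Let $P^\bullet=\HH^\bullet_0(V,L)$ be the hypercohomology with support at the origin. Since $V$ is affine, there is an exact sequence of graded spaces
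\begin{equation}\label{eq:les}
\cdots\to P^i\xrightarrow{\ \rho\ }H^i(L)\to\HH^i(V\smallsetminus0,L)\to P^{i+1}\to\cdots
\end{equation}
There is also a spectral sequence, compatible with homogeneity, starting from the local cohomology of the modules $L^p$:
\begin{equation}\label{eq:ss}
E_1^{p,j}=H^j_0(L^p)\Longrightarrow P^{p+j}.
\end{equation}

\begin{theorem}\label{th:support}
Let $(\A,m)$ be central and essential, and let $\lambda$ be arbitrary. Then $H^\bullet(L)$ is finite-dimensional. The map $\rho$ is bijective in homogeneity $k$ unless some resonant flat $X$ satisfies $-|m|\leq k+\lambda^X\leq n$. In particular, $\rho$ is bijective if $\lambda$ is non-resonant.
\end{theorem}

\begin{proof}[Proof that Theorem \ref{th:support} gives \textup{(a)}$\Rightarrow$\textup{(b)} in Theorem \ref{th:main}]
By tameness and the Auslander-Buchsbaum formula, $L^p$ has depth at least $n-p$. Hence \eqref{eq:ss} gives $P^i=0$ for $i<n$. Every $\mu\in\lambda+\Z^\A$ is non-resonant, so that $H^i(L,\nabla_\mu)=0$ for $i<n$. The Hilbert series of $H^n$ is then read off from the Euler characteristic.
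\end{proof}

The converse implication is proved in Section \ref{sec:proofcomp}.

\begin{remark}[Large positive resonance]
We have $L_k=0$ for $k<-|m|$. The same argument therefore proves concentration, in the tame case, whenever every resonant flat satisfies $\lambda^X>|m|+n$.
\end{remark}

\section{Preliminary lemmas}

\subsubsection*{Products}
For a product of two multiarrangements, one of which may be empty, we have an equality of complexes
\begin{equation}\label{eq:product}
\Omega^\bullet(\A_1\times\A_2,m)=\Omega^\bullet(\A_1,m_1)\otimes_\C\Omega^\bullet(\A_2,m_2).
\end{equation}
Indeed, write $L_i\subset F_i=Q_i^{-1}\Omega^\bullet(V_i)$ for the two factors. Inside $F_1\otimes F_2$, the conditions along $\A_1$ define $L_1\otimes F_2$ and those along $\A_2$ define $F_1\otimes L_2$. The intersection of these subspaces is $L_1\otimes L_2$.

\subsubsection*{An upper bound for homogeneity}
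The next lemma is due to Bath \cite{Bat24} when $m\equiv1$. His tool is the approximation method of Derksen and Sidman \cite{DS04}. It also applies with multiplicities, and we include the argument.

\begin{lemma}\label{lem:reg}
If $\A$ is central, then $H^j_0(L^p)_k=0$ for $k>p-j$. In particular, $P^\bullet_k=0$ for $k>n$.
\end{lemma}

\begin{proof}
Recall that a finitely generated graded $S$-module $T$ is $s$-regular if $H^j_0(T)_k=0$ for $k+j>s$. We first prove the following assertion.

\smallskip\noindent
$(*)$ \emph{Let $\alpha_1,\dots,\alpha_r$ span $V^*$. Assume that multiplication by each $\alpha_i$ on $T$ factors as $T\to T_i\to T$, where $T_i$ is $s$-regular and the two maps are $S$-linear and raise the grading by $0$ and $1$. Then $H^j_0(T)_k=0$ for $j\geq1$ and $k+j>s+1$.}

\smallskip
We use induction on the Krull dimension of $T$, the case of finite length being clear. Multiplication by a general linear form $\ell$ has a kernel of finite length on $T$ and on each $T_i$. Hence $T_i/\ell T_i$ is $s$-regular, and the induction hypothesis applies to $T/\ell T$. For $j\geq1$ and $k+j>s+1$, the map $\ell:H^j_0(T)_{k-1}\to H^j_0(T)_k$ is thus onto. It is also zero, because $\ell$ is a linear combination of the $\alpha_i$ and $H^j_0(T_i)_{k-1}=0$. This proves $(*)$.

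In the rest of this proof we grade forms by the degree of their coefficients, so that we must show that $M=L^p$ is $0$-regular. We use induction on $|m|$. By \eqref{eq:product} we may assume that $\A$ is essential, since regularity is read on a minimal free resolution. If $n\leq1$, then $M$ is free with generators in non-positive degrees. Assume that $n\geq2$, so that $|m|\geq2$.

Set $F=Q^{-1}\Omega^p(V)$. For $H\in\A$, let $m'$ be obtained by lowering $m_H$ by one, and set $M_H=\alpha_H^{-1}\Omega^p(\A,m')$; a hyperplane of multiplicity zero is deleted. The definition gives
\[
\alpha_HM_H\subset M\subset M_H\subset F .
\]
Multiplication by $\alpha_H$ on $F/M$ therefore factors through $F/M_H$. By induction $M_H$ is $(-1)$-regular, and $F$ is $(-2)$-regular, so that $F/M_H$ is $(-2)$-regular. By $(*)$, we have $H^{j-1}_0(F/M)_k=0$ for $j\geq2$ and $k+j>0$. Hence $H^j_0(M)_k=0$ in the same range. For $j\leq1$, we have $H^j_0(M)=0$ since $M$ is reflexive.

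The last assertion of the lemma follows from \eqref{eq:ss}.
\end{proof}

\subsubsection*{Integral flats and thick flats}
For a flat $X$ of any arrangement, we set
\[
\omega^X=\sum_{H\not\supset X}\lambda_H\frac{d\alpha_H}{\alpha_H}\Big|_{X^\circ},\qquad H^\bullet(X^\circ,\lambda)=H^\bullet\bigl(\Omega^\bullet(X^\circ),d+\omega^X\bigr).
\]
By Deligne's comparison theorem \cite{Del70}, this is the cohomology of a rank one local system on $X^\circ$. In the next three lemmas, $\A$ is central and essential.

\begin{lemma}\label{lem:open}
Let $X\neq0$ be a flat. If $X$ is not integral, then $H^\bullet(X^\circ,\lambda)=0$. If $X$ is integral, this space is of pure homogeneity $-\lambda^X$ and is non-zero in at least two degrees.
\end{lemma}

\begin{proof}
By the K\"unneth formula we may assume that $\A^X$ is irreducible. Let $\epsilon$ be the Euler field. In homogeneity $k$, Cartan's formula reads
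\begin{equation}\label{eq:cartan}
(d+\omega^X)\,i_\epsilon+i_\epsilon\,(d+\omega^X)=k+\lambda^X .
\end{equation}
So only $k=-\lambda^X$ can occur in cohomology.

Assume that $\lambda^X\in\Z$. Multiplying forms by a power of one $\alpha_H$, we reduce to the case $\lambda^X=0$. Then $X^\circ\simeq\C^*\times\mathbb P(X^\circ)$, and the connection comes from the second factor. The twisted cohomology of that factor has Euler characteristic $\chi(\mathbb P(X^\circ))$, which is non-zero for an irreducible arrangement (\cite{Cra67}, see also \cite{STV95}). As $\C^*$ has cohomology in degrees $0$ and $1$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:trans}
Let $X\subset X'$ be flats. If $X$ is integral for $\A$ and $X'/X$ is integral for $\A_X$, then $X'$ is integral for $\A$.
\end{lemma}

\begin{proof}
Call $X'=W\oplus W'$ a splitting if every hyperplane contains $W$ or $W'$. Splittings correspond to groupings of the irreducible factors of $\A^{X'}$. Hence $X'$ is integral if and only if $\lambda^W\in\Z$ for all its splittings.

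Fix a splitting of $X'$. As $X$ is cut out in $X'$ by hyperplanes of $\A$, we have $X=(X\cap W)\oplus(X\cap W')$. We thus obtain splittings of $X$ and of $X'/X$. A hyperplane not containing $W$ contains $W'$, so it contains $X$ exactly when it contains $X\cap W$. Therefore
\[
\lambda^W=\lambda^{X\cap W}+\sum_{H\supset X,\ H\not\supset W}\lambda_H,
\]
and both terms are integers by assumption.
\end{proof}

\begin{lemma}\label{lem:thick}
If the flat $0$ is thick, then $n-|m|$ occurs in $H^n(L)$, for every $\lambda$.
\end{lemma}

\begin{proof}
The form $dx/Q$ has homogeneity $n-|m|$, so it is enough to show that $L^{n-1}$ vanishes in this homogeneity. An element of that space is $i_\theta dx/Q$, where $\theta\in D(\A,m)$ is a linear vector field. Each $\alpha_H$ is an eigenvector of $\theta$, with eigenvalue zero if $m_H\geq2$. Since the $\alpha_H$ span $V^*$, the eigenspaces of $\theta$ define a product decomposition of $\A$. The eigenvalue is thus constant on each irreducible factor, and thickness forces $\theta=0$.
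\end{proof}

\section{The logarithmic complex along a flat}

In this section $\A$ need not be central. For a flat $X$, we denote by $L_X$, $P_X$, $\rho_X$ and $E_X$ the objects $L$, $P$, $\rho$ and $E$ attached to $(\A_X,m_X)$ and to the weights $(\lambda_H)_{H\supset X}$. Let $U_X$ be the complement in $V$ of the hyperplanes that do not contain $X$. It is an affine open set in which $X^\circ$ is closed.

\begin{proposition}\label{prop:flat}
There is an isomorphism
\[
\HH^\bullet_{X^\circ}(U_X,L)\simeq P^\bullet_X\otimes H^\bullet(X^\circ,\lambda),
\]
which preserves homogeneity if $\A$ is central. If $\rho_X$ is injective, then so is the map $\HH^\bullet_{X^\circ}(U_X,L)\to\HH^\bullet(U_X,L)$.
\end{proposition}

\begin{proof}
Choose a decomposition $V=X\times(V/X)$, linear in the central case, with coordinates $(x,y)$. We compare the complexes
\[
(K,\nabla)=\Gamma(U_X,L)\qquad\text{and}\qquad(K',\nabla')=L_X\otimes\bigl(\Omega^\bullet(X^\circ),d+\omega^X\bigr).
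\]
By \eqref{eq:product}, $K^p$ and $K'^p$ are the sections of the same coherent sheaf over $U_X$ and over $X^\circ\times(V/X)$. This sheaf consists of the logarithmic $p$-forms along the hyperplanes containing $X$. Both open sets meet $X$ in $X^\circ$, so $K$ and $K'$ have the same $y$-adic completion
\[
\widehat K=\prod_k\,(L_X)_k\otimes\Omega^\bullet(X^\circ).
\]
By the Leibniz rule, $\nabla$ and $\nabla'$ both extend to $\widehat K$. The binomial series defines a unit
\[
g=\prod_{H\not\supset X}\Bigl(\frac{\alpha_H(x,y)}{\alpha_H(x,0)}\Bigr)^{\lambda_H}\in\mathcal O(X^\circ)[\![y]\!],
\]
and $\nabla-\nabla'$ is the wedge product with $dg/g$. Multiplication by $g$ is therefore an isomorphism from $(\widehat K,\nabla)$ to $(\widehat K,\nabla')$.

For any of these complexes $M$, let $C(M)$ be the total complex of
\[
M\to\bigoplus_iM[y_i^{-1}]\to\bigoplus_{i<j}M[(y_iy_j)^{-1}]\to\cdots
\]
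Then $C(K)$ computes $\HH^\bullet_{X^\circ}(U_X,L)$. The local cohomology of a finitely generated module along an ideal is unchanged by completion along that ideal. Applying this to each $K^p$ and each $K'^p$, we obtain quasi-isomorphisms
\[
C(K)\longrightarrow C(\widehat K,\nabla)\xrightarrow{\ g\ }C(\widehat K,\nabla')\longleftarrow C(K')=C(L_X)\otimes\Omega^\bullet(X^\circ).
\]
This gives the isomorphism. In the central case $g$ is invariant under homotheties, so these maps are equivariant.

The same maps commute with the projections $C(M)\to M$. Hence the composition $\HH^\bullet_{X^\circ}(U_X,L)\to H^\bullet(K)\to H^\bullet(\widehat K,\nabla)$ is identified with
\[
P^\bullet_X\otimes H^\bullet(X^\circ,\lambda)\xrightarrow{\ \rho_X\otimes1\ }H^\bullet(K')\longrightarrow H^\bullet(\widehat K,\nabla').
\]
The last arrow is the inclusion of a direct sum, indexed by $k$, into the corresponding product. This proves the second assertion.
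\end{proof}

Number the flats $X_1,\dots,X_s$ by non-increasing dimension. The set $V_r=X_1^\circ\cup\dots\cup X_r^\circ$ is open, it contains $U_{X_r}$, and $X_r^\circ$ is closed in it. By excision, the proposition yields exact sequences
\begin{equation}\label{eq:strata}
\cdots\to\bigl(P^\bullet_{X_r}\otimes H^\bullet(X_r^\circ,\lambda)\bigr)^i\to\HH^i(V_r,L)\to\HH^i(V_{r-1},L)\to\cdots
\end{equation}
If $\rho_{X_r}$ is injective, then so is the map to $\HH^i(V_r,L)$, since its composition with the restriction to $U_{X_r}$ is injective.

\section{Proof of Theorem \ref{th:support}}

We return to a central essential arrangement. We say that an integer $k$ is \emph{attached} to a flat $X$, possibly $X=0$, if $X$ is thick and integral and
\[
-|m_X|\leq k+\lambda^X\leq\codim X .
\]

\begin{proposition}\label{prop:attached}\mbox{}
\begin{enumerate}
\item[(i)] An integer that occurs in $\HH^\bullet(V\smallsetminus0,L)$ is attached to a non-zero flat.
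\item[(ii)] An integer that occurs in $H^\bullet(L)$ or in $P^\bullet$ is attached to a flat.
\end{enumerate}
\end{proposition}

Theorem \ref{th:support} follows from this proposition. Its assertion on $\rho$ comes from (i) and \eqref{eq:les}. Finite-dimensionality comes from (ii), since only finitely many integers are attached to flats and each $L_k$ is finite-dimensional.

\begin{proof}
We use induction on $n$. If $n=0$, then $L=P^\bullet=\C$, and $0$ is attached to the only flat. Assume that $n>0$.

(i) Let $k$ occur in $\HH^\bullet(V\smallsetminus0,L)$. By \eqref{eq:strata}, it occurs in $P^\bullet_X\otimes H^\bullet(X^\circ,\lambda)$ for some flat $X\neq0$. By Lemma \ref{lem:open}, $X$ is integral and $k+\lambda^X$ occurs in $P^\bullet_X$. As $\dim V/X<n$, assertion (ii) for $\A_X$ shows that $k+\lambda^X$ is attached to a flat $X'/X$ of $\A_X$.

The flat $X'$ is non-zero. It is thick, because thickness depends only on $(\A_{X'},m_{X'})$. It is integral by Lemma \ref{lem:trans}. The hyperplanes of $\A_X$ not containing $X'$ have total weight $\lambda^{X'}-\lambda^X$, so that
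\[
-|m_{X'}|\leq(k+\lambda^X)+(\lambda^{X'}-\lambda^X)\leq\codim X'.
\]
Hence $k$ is attached to $X'$.

(ii) Let $k$ occur in $H^\bullet(L)$ or in $P^\bullet$. By (i), we may assume that it does not occur in $\HH^\bullet(V\smallsetminus0,L)$. By \eqref{eq:les}, it then occurs in both $H^\bullet(L)$ and $P^\bullet$. The first fact gives $k\geq-|m|$, and the second gives $k\leq n$ by Lemma \ref{lem:reg}. If the flat $0$ is thick, $k$ is thus attached to $0$.

If $0$ is not thick, we can write $V=V'\oplus V''$ and $\A=\A'\times\A''$, where $\A'$ is irreducible and all its multiplicities are one. Let $a$ be the total weight of $\A'$. Contraction with the Euler field of $V'$ preserves $\Omega^\bullet(\A',1)$, as one sees on the local description of logarithmic forms. As in \eqref{eq:cartan}, only $-a$ can occur in the cohomology of this complex.

By \eqref{eq:product}, it follows that $a\in\Z$ and that $k+a$ occurs in the cohomology attached to $\A''$. By induction, $k+a$ is attached to a flat $X''$ of $\A''$. For $X=V'\oplus X''$, we have
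\[
\A_X=\A''_{X''},\qquad\A^X=\A'\times(\A'')^{X''},\qquad\lambda^X=a+\sum_{H\in\A'',\ H\not\supset X''}\lambda_H .
\]
Hence $k$ is attached to $X$.
\end{proof}

\part{A logarithmic comparison theorem}\label{part:comp}

\section{Introduction to Part \ref{part:comp}}

In this part, $(\A,m)$ is any multiarrangement of affine hyperplanes. Thick flats are defined as in Definition \ref{def:res}. For flats $Y\subset X$, the number $\lambda^X-\lambda^Y$ is the total weight of the hyperplanes that contain $Y$ but not $X$.

\begin{theorem}\label{th:comparison}
Assume that
\begin{equation}\label{eq:range}
\lambda^X-\lambda^Y\notin\Z_{\geq-|m|-n}\qquad\text{for all flats }Y\subsetneq X\text{ with }X\text{ thick}.
\end{equation}
Then there is an isomorphism of graded vector spaces
\[
H^\bullet(L)\simeq\bigoplus_{X\ \mathrm{thick}}P^\bullet_X\otimes H^\bullet(X^\circ,\lambda),
\]
and each $P^\bullet_X$ in this sum is finite-dimensional and non-zero. If $(\A_X,m_X)$ is tame, then $P^\bullet_X$ lies in degree $\codim X$ and has Hilbert series $(-1)^{\codim X}E_X(q)$.
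\end{theorem}

\begin{remark}[The reduced case]
The term $X=V$ is the twisted cohomology of the complement of $\A$. If $m\equiv1$, it is the only term, and the theorem is a case of Bath's comparison theorem \cite{Bat24}, which holds for a larger set of weights. Any hyperplane of multiplicity at least two gives a further thick flat.
\end{remark}

We deduce the affine counterpart of the concentration theorem.

\begin{corollary}
Assume that $\A$ is essential, that each $(\A_X,m_X)$ is tame, and that no non-empty subset of $\A$ has integral total weight. Then $H^i(L)=0$ for $i\neq n$, and
\[
\dim H^n(L)=\sum_{X\ \mathrm{thick}}|E_X(1)|\cdot|\chi(X^\circ)| .
\]
\end{corollary}

\begin{proof}
Condition \eqref{eq:range} holds. For an essential affine arrangement, the twisted cohomology of the complement lies in top degree if no flat of its projective closure, other than the whole space, has an integral sum of residues \cite{ESV92,STV95}. For $\A^X$, each such sum is, up to sign, the total weight of a non-empty subset of $\A$. Hence $H^\bullet(X^\circ,\lambda)$ lies in degree $\dim X$ and has dimension $|\chi(X^\circ)|$. We conclude by Theorem \ref{th:comparison}.
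\end{proof}

\section{Proof of Theorem \ref{th:comparison} and end of the proof of Theorem \ref{th:main}}\label{sec:proofcomp}

\subsubsection*{The local terms}
Let $Y$ be a flat. We apply Proposition \ref{prop:attached} to $(\A_Y,m_Y)$. If $k$ is attached to a non-zero flat $X/Y$, then $X$ is thick and $\lambda^X-\lambda^Y$ is an integer. By \eqref{eq:range},
\[
k\geq-|m|-(\lambda^X-\lambda^Y)>n .
\]
So $\rho_Y$ is bijective in each homogeneity $k\leq n$. On the other hand, $P^\bullet_Y$ vanishes in homogeneity $k>n$, by Lemma \ref{lem:reg}. Therefore $\rho_Y$ is injective and induces an isomorphism
\begin{equation}\label{eq:truncation}
P^\bullet_Y\simeq\bigoplus_{k\leq n}H^\bullet(L_Y)_k .
\end{equation}
In particular $P^\bullet_Y$ is finite-dimensional.

If $Y$ is not thick, no integer $k\leq n$ is attached to a flat of $\A_Y$, and $P^\bullet_Y=0$. If $Y$ is thick, then $P^\bullet_Y\neq0$ by \eqref{eq:truncation} and Lemma \ref{lem:thick}.

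Assume that $(\A_Y,m_Y)$ is tame, and set $c=\codim Y$. Then $P^\bullet_Y$ lies in degrees $\geq c$ by \eqref{eq:ss}, and in degrees $\leq c$ by \eqref{eq:truncation}. Its Hilbert series thus consists of the terms $q^k$, $k\leq n$, of $(-1)^cE_Y(q)$. There are no other terms. Indeed, $E_Y$ can be computed with non-resonant weights, to which Theorem \ref{th:support} and Lemma \ref{lem:reg} apply.

\subsubsection*{The decomposition}
All the maps $\rho_Y$ being injective, the sequences \eqref{eq:strata} break into short exact sequences. Hence $H^\bullet(L)=\HH^\bullet(V_s,L)$ has a finite filtration whose graded pieces are the spaces $P^\bullet_X\otimes H^\bullet(X^\circ,\lambda)$. This proves Theorem \ref{th:comparison}.\qed

\subsubsection*{The implication \textup{(b)}$\Rightarrow$\textup{(a)} in Theorem \ref{th:main}}
Let $\A$ be central and essential, and let $X$ be a resonant flat for $\lambda$. Choose $\mu\in\lambda+\Z^\A$ with $\operatorname{Re}\mu_H<-|m|-n$ for all $H$. Then $\mu$ satisfies \eqref{eq:range}, and $X$ is resonant for $\mu$. By Theorem \ref{th:comparison} applied to $\mu$, the space $P^\bullet_X$ is non-zero and $P^\bullet_X\otimes H^\bullet(X^\circ,\mu)$ is a direct summand of $H^\bullet(L,\nabla_\mu)$. By Lemma \ref{lem:open}, this summand is non-zero in at least two degrees. So (b) fails. Tameness is not used in this implication.\qed

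\part{Two counterexamples}\label{part:ex}

\section{Introduction to Part \ref{part:ex}}

Theorem \ref{th:main} assumes tameness, and it treats all integral translates of $\lambda$ together. The next two propositions show that neither restriction can simply be removed.

\begin{proposition}\label{prop:wild}
Let $\A$ consist of the ten hyperplanes $x_i=x_j$ in the four-dimensional space $\C^5/\C(1,\dots,1)$. Give multiplicity one to the five hyperplanes $x_i=x_{i+1}$, $i\in\Z/5\Z$, and multiplicity two to the five others. Then $H^3(L,\nabla_\lambda)\neq0$ for every $\lambda$.
\end{proposition}

The second example uses a family of four lines whose exponents are known to depend on the cross-ratio \cite{Zie89}. Its members are free, and they all have the same intersection lattice and the same multiplicities.

\begin{proposition}\label{prop:crossratio}
Let $Q=x^3y^3(x+y)(x+cy)$ with $c\neq0,1$. Give the four lines, in this order, the weights $(2-2t,2-2t,t,t)$, where $2t\notin\Z$. Then the cohomology of $L$ lies in degree two if and only if $c\neq-1$.
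\end{proposition}

\section{Proofs of Propositions \ref{prop:wild} and \ref{prop:crossratio}}

\begin{proof}[Proof of Proposition \ref{prop:wild}]
We write $M\langle a\rangle$ for the module $M$ with homogeneity raised by $a$. We use the following theorem of Abe and Yoshinaga \cite{AY09}. Let $\B$ be a subarrangement of an irreducible Coxeter arrangement $\A$ with Coxeter number $h$, and let $m$ be equal to one on $\B$ and to two elsewhere. Then there is an isomorphism of $S$-modules $\Omega^1(\B,1)\to D(\A,m)$ which raises the degree of the coefficients by $h$.

Here $h=5$, so this isomorphism raises homogeneity by $3$. Dualizing it gives $L^1\simeq D(\B,1)\langle-3\rangle$.

The equations $\alpha_i=x_i-x_{i+1}$ of $\B$ have sum zero, and $\alpha_1,\dots,\alpha_4$ are coordinates. Writing $\theta(\alpha_i)=a_i\alpha_i$ identifies $D(\B,1)$ with the module of $(a_i)\in S^5$ such that $\sum a_i\alpha_i=0$. Hence $D(\B,1)\simeq S\oplus Z$, where $Z$ is defined by the end of the Koszul complex:
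\[
0\to Z\to S^4\to S\langle-1\rangle\to\C\langle-1\rangle\to0 .
\]
In particular $H^2_0(Z)=\C\langle-1\rangle$. The reflexive hull of $\bigwedge^2Z$ is the next module $Z'$ of Koszul cycles, since the two agree outside the origin. It has depth three, so that $H^2_0(Z')=0$. Since $L^2$ is the reflexive hull of $\bigwedge^2L^1$, we obtain
\[
L^1\simeq(S\oplus Z)\langle-3\rangle,\qquad L^2\simeq(Z\oplus Z')\langle-6\rangle .
\]
Thus $H^2_0(L^1)=\C\langle-4\rangle$ and $H^2_0(L^2)=\C\langle-7\rangle$.

Consider the term $E_1^{1,2}=H^2_0(L^1)$ of \eqref{eq:ss}. It receives no differential, since $H^2_0(S)=0$. The differential to $H^2_0(L^2)$ vanishes because it preserves homogeneity. The later differentials take their values in subquotients of $H^1_0(L^3)$ and $H^0_0(L^4)$, which are zero by reflexivity. Hence $P^3_{-4}\neq0$.

By Theorem \ref{th:support}, we have $H^3(L,\nabla_\lambda)_{-4}\neq0$ for all non-resonant $\lambda$, and these form a dense set. The complex $L_{-4}$ is finite-dimensional and its differential depends polynomially on $\lambda$. The non-vanishing of its $H^3$ is therefore a closed condition, and it holds for every $\lambda$.
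\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crossratio}]
The total weight $4-2t$ is not an integer. By \eqref{eq:cartan} for $X=V$, the map $\nabla$ is injective on functions, and a closed form $\eta\in L^1_k$ is equal to $\nabla F$ with $F=i_\epsilon\eta/(k+4-2t)$. The function $F$ has a pole of order at most $m_H-1$ along each line $H$. Hence $H^0(L)=0$ and
\[
H^1(L)\simeq\{F\in(xy)^{-2}S\mid\nabla F\in L^1\}/S .
\]

Write $F=f/(xy)^2$, with $f$ homogeneous of degree $e$. The form $\nabla F$ lies in $Q^{-1}\Omega^1(V)$ and is logarithmic along the two simple lines. Near a general point of the line $x=0$, expand
\[
G:=f\cdot(1+x/y)^t\,(1+x/(cy))^t=G_0\,y^e+G_1\,xy^{e-1}+O(x^2).
\]
Up to a constant factor, $F\prod\alpha_H^{\lambda_H}$ is equal to $x^{-2t}G$. So $dx\wedge\nabla F$ is a unit times $x^{-2}\,\partial_yG\,dx\wedge dy$. It has no pole along $x=0$ if and only if
\[
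e\,G_0=(e-1)\,G_1=0 .
\]
There is a symmetric condition along $y=0$, in which $c$ replaces $1/c$.

If $e\geq2$, these conditions say that $x^2y^2$ divides $f$, so that $F\in S$. If $e=1$, they say that $x$ and $y$ divide $f$, so that $f=0$. If $e=0$ and $f\neq0$, they read $t(1+1/c)=0$ and $t(1+c)=0$. Therefore $H^1(L)$ has dimension one if $c=-1$, and is zero otherwise.
\end{proof}

\begin{thebibliography}{CNM96}

\bibitem[AY09]{AY09}
T.~Abe and M.~Yoshinaga, \emph{Coxeter multiarrangements with quasi-constant multiplicities}, J.~Algebra \textbf{322} (2009), 2839--2847.

\bibitem[Bat24]{Bat24}
D.~Bath, \emph{Hyperplane arrangements satisfy (un)twisted logarithmic comparison theorems, applications to $\mathcal D_X$-modules}, Forum Math. Pi \textbf{12} (2024).

\bibitem[CNM96]{CNM96}
F.~J. Castro-Jim\'enez, L.~Narv\'aez-Macarro, and D.~Mond, \emph{Cohomology of the complement of a free divisor}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3037--3049.

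\bibitem[Cra67]{Cra67}
H.~Crapo, \emph{A higher invariant for matroids}, J.~Combin. Theory \textbf{2} (1967), 406--417.

\bibitem[Del70]{Del70}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lect. Notes in Math., vol. 163, Springer-Verlag, 1970.

\bibitem[DS04]{DS04}
H.~Derksen and J.~Sidman, \emph{Castelnuovo-Mumford regularity by approximation}, Adv. Math. \textbf{188} (2004), 104--123.

\bibitem[Dot26]{Dot26}
V.~Dotsenko, \emph{Twisted logarithmic de Rham complexes and the rational hit conjecture}, 2026, arXiv:2610.26028.

\bibitem[ESV92]{ESV92}
H.~Esnault, V.~Schechtman, and E.~Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. \textbf{109} (1992), 557--561.

\bibitem[STV95]{STV95}
V.~Schechtman, H.~Terao, and A.~Varchenko, \emph{Local systems over complements of hyperplanes and the Kac-Kazhdan conditions for singular vectors}, J.~Pure Appl. Algebra \textbf{100} (1995), 93--102.

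\bibitem[Ter02]{Ter02}
H.~Terao, \emph{Multiderivations of Coxeter arrangements}, Invent. Math. \textbf{148} (2002), 659--674.

\bibitem[Vai26]{Vai26}
Vaintrob, \emph{Elementary modifications of Q-manifolds: untwisting Dotsenko's twisted de Rham proof of the rational hit conjecture}, 2026, arXiv:2612.35135.

\bibitem[WY97]{WY97}
J.~Wiens and S.~Yuzvinsky, \emph{De Rham cohomology of logarithmic forms on arrangements of hyperplanes}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1653--1662.

\bibitem[Zie89]{Zie89}
G.~M. Ziegler, \emph{Multiarrangements of hyperplanes and their freeness}, Singularities (Iowa City, 1986), Contemp. Math., vol.~90, American Mathematical Society, 1989, pp.~345--359.

\end{thebibliography}
\end{document}
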